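# A short proof of the Baeth–Smertnig theorem on catenary degrees of maximal orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baeth and Smertnig proved that the block homomorphism attached to an arithmetical groupoid has catenary degree at most 2 in its fibers. From this they determined the catenary degrees of maximal orders in central simple algebras. We prove both results by an exchange argument of Jordan–Hölder type. The proof does not use the corresponding commutative theorem, and it needs no invariance assumption on the distance. It also shows that two factorizations of length $m$ in the same fiber are connected by at most $m(m-1)$ swaps of adjacent atoms.

## 1. Introduction

**Known results.** A commutative Krull monoid has a transfer homomorphism to a monoid of zero-sum sequences, with catenary degree at most 2 in the fibers [GHK, Proposition 3.4.8]. Building on Asano and Murata [AM], Smertnig [S13] constructed a noncommutative version of this homomorphism. Baeth and Smertnig proved that it satisfies the same bound [BS, Theorem 7.8] and applied this to maximal orders [BS, Corollary 7.11 and Theorem 7.12]. These three results are restated below as Theorem A, Corollary A′ and Theorem B.

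Their proof has four stages.

1. The homomorphism is factored through a commutative Krull monoid of norms (Theorem 7.6).
2. The fibers of the norm are treated by a lexicographic double induction. This breaks atoms into maximal ideals and matches these one at a time (Proposition 7.7).
3. The commutative theorem is invoked, and the two fiber bounds are combined.
4. To reach rings, distances are transported to a category of ideals, under an invariance hypothesis (Proposition 7.9).

Smertnig [S19, Theorems 4.4 and 4.10] later proved the bound for bounded hereditary Noetherian prime rings whose stably free right ideals are free. That work uses the Levy–Robson structure theory of projective modules and does not cover general arithmetical groupoids. For Dedekind prime rings, [S26] gives a recent exposition of the construction of the transfer homomorphism.

**What is new.** We replace all four stages by one observation. The norm of the least common multiple of two divisors of $a$ divides the product of their norms. The least common multiple need not be principal. However, if the norm of $a$ leaves enough room, it can be multiplied up to a principal divisor of $a$ with prescribed prime classes. This lets us exchange whole atoms, and a single induction on the length of a factorization finishes the proof.

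The commutative theorem becomes a special case. The bound $m(m-1)$ and the removal of the invariance hypothesis of [BS] come at no extra cost.

We use no lemma of [BS] and no previously known transfer theorem. For Theorem A we take as given only the set-up needed to state it. For Theorem B we also quote three classical facts, stated in Section 5. Sections 3 and 4 prove Theorem A. Sections 3 and 5 prove Theorem B without groupoids.

## 2. Definitions and statements

### Factorizations

The definitions are those of [BS]. Let $H$ be a cancellative small category, for example a cancellative monoid. Products are written from left to right, $s(a)$ is the source of $a$, and $H_0$ is the set of identities. We write $x\mid a$, and call $x$ a *divisor* of $a$, if $a\in xH$.

A (rigid) *factorization* of a nonunit $a$ is a list $z=u_1*\dots*u_m$ of atoms with product $a$. Its length is $|z|=m$. We identify $u\varepsilon*v$ with $u*\varepsilon v$ for units $\varepsilon$. A unit has one factorization, of length 0, and is absorbed by a neighbouring atom under concatenation.

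A *distance* $d$ is an integer-valued pseudometric on the factorizations of each element. It must be invariant under concatenation on either side and satisfy $\bigl||z|-|z'|\bigr|\le d(z,z')\le\max\{|z|,|z'|,1\}$. In particular, if $y$ and $y'$ are factorizations of the same element, then

$$d(x*y*x',\;x*y'*x')\le\max\{|y|,|y'|\}.\tag{1}$$

An *$N$-chain* is a finite sequence of factorizations of one element with consecutive distances at most $N$. There are three catenary degrees.

- $c_d(a)$ is the least $N$ such that any two factorizations of $a$ are joined by an $N$-chain.
- $c_{d,\mathrm{mon}}(a)$ is defined in the same way, using chains whose lengths are monotone.
- $c_{d,\mathrm{eq}}(a)$ uses monotone chains, and only pairs of factorizations of equal length.

We write $c_{d,\kappa}(a)$ for any one of the three, and $c_{d,\kappa}(H)$ for its supremum over $a$.

Let $B$ be an atomic commutative cancellative monoid whose only unit is 1. The main example is the monoid $\mathcal B(C_0)$ of *zero-sum sequences* over a subset $C_0$ of an abelian group. Its elements are the finite multisets in $C_0$ with sum 0. Multisets are written multiplicatively, and we put
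$$\delta(\xi\alpha,\xi\beta)=\max\{|\alpha|,|\beta|\}\quad\text{if $\alpha$ and $\beta$ are disjoint.}$$
This is a metric. Factorizations in $B$ are multisets of atoms, and $c_\kappa$ denotes their catenary degrees with respect to $\delta$. In [BS] these carry the subscript $p$.

A homomorphism $\theta\colon H\to B$ is a *transfer homomorphism* if:

- **(T1)** $\theta$ is surjective and $\theta^{-1}(1)=H^\times$;
- **(T2)** whenever $\theta(a)=T_1T_2$, we can write $a=a_1a_2$ with $\theta(a_i)=T_i$.

The *type* $\tau(z)$ of $z=u_1*\dots*u_m$ is the multiset of the $\theta(u_i)$. The *catenary degree in the permutable fibers*, $c_d(H,\theta)$, is the least $N$ such that any two factorizations with the same product and type are joined by an $N$-chain of factorizations of that type.

Our aim is to prove, for every distance $d$, every $a\in H$ and all three $\kappa$, that

$$c_d(H,\theta)\le2,\qquad c_{d,\kappa}(a)\le\max\{2,c_\kappa(\theta(a))\},\qquad c_{d,\kappa}(H)\le\max\{2,c_\kappa(B)\}.\tag{2}$$

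### Arithmetical groupoids

Arithmetical groupoids $G$ and their abstract norm $\eta$ are defined in [S13, §4]. We need only the following part of that set-up, which the reader may take as the hypothesis.

- **(G1)** The elements with a given source form a modular lattice, and left multiplication preserves the order. The elements $a\le s(a)$ form an atomic subcategory $G_+$ whose only units are the identities.
- **(G2)** Conjugation identifies all vertex groups with one free abelian group $\mathbb G$. Thus $Xa=aX$ for $X\in\mathbb G$ and $a\in G$, with $X$ read at the appropriate vertex. The basis elements of $\mathbb G$, called *primes*, lie in $G_+$. The *norm* $\eta\colon G\to\mathbb G$ is a homomorphism that sends each atom $u$ of $G_+$ to the unique prime $P\le u$.

Let $H\subseteq G_+$ be a nonempty subcategory that is *right-saturated*, meaning $HH^{-1}\cap G_+=H$. Put $C=\mathbb G/\langle\eta(H)\rangle$, written additively. Let $C_M\subseteq C$ be the set of classes of norms of atoms of $G_+$. For $a\in G_+$ with prime decomposition $\eta(a)=P_1\cdots P_k$, define the multiset
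$$\nu(a)=[P_1]\cdots[P_k].$$

**Theorem A** ([BS, Theorem 7.8]). *Assume*

**(N)** *for $a\in G$ with $s(a)\in H_0$, we have $a\in HH^{-1}$ if and only if $[\eta(a)]=0$.*

*Then $\theta=\nu|_H\colon H\to\mathcal B(C_M)$ is a transfer homomorphism, and (2) holds.*

### Classical maximal orders

Let $\mathcal O$ be a holomorphy ring in a global field $K$, and let $R$ be a maximal $\mathcal O$-order in a central simple $K$-algebra $A$. Its monoid of non-zero-divisors is $R^\bullet=R\cap A^\times$. A *left $R$-ideal* is a left ideal that meets $R^\bullet$.

The ray class group $\mathcal C_A(\mathcal O)$ is the group of nonzero fractional ideals of $\mathcal O$, modulo those $\lambda\mathcal O$ for which $\lambda$ is positive at all real places ramified in $A$. Let $\theta(a)$ be the multiset of classes of the prime factors of $\operatorname{nr}(a)\mathcal O$, where $\operatorname{nr}$ is the reduced norm.

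The distances $d_p$, $d_{\rm sim}$ and $d_{\rm subsim}$ apply $\delta$ to multisets of equivalence classes of atoms. For these three distances, $u$ and $v$ are equivalent if, respectively,

- $v\in R^\times uR^\times$;
- $R/Ru\cong R/Rv$;
- each of $R/Ru$ and $R/Rv$ embeds in the other.

The *rigid distance* $d^*(z,z')$ is the least total cost of a sequence of edits leading from $z$ to $z'$. An edit $x*y*x'\to x*y'*x'$ costs $\max\{|y|,|y'|,1\}$ and need not preserve the product.

**Theorem B** (cf. [BS, Theorem 7.12]). *Suppose that every stably free left $R$-ideal is free, and put $C=\mathcal C_A(\mathcal O)$.*

1. *The map $\theta\colon R^\bullet\to\mathcal B(C)$ is a transfer homomorphism, and (2) holds.*
2. *The equality $c_{d,\kappa}(R^\bullet)=\max\{2,c_\kappa(\mathcal B(C))\}$ holds for $d=d^*$. If $C\ne0$, it also holds for $d_p$, $d_{\rm sim}$ and $d_{\rm subsim}$.*
3. *If $C=0$, then $R^\bullet$ is $d_{\rm sim}$- and $d_{\rm subsim}$-factorial: any two factorizations of an element have distance 0.*

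## 3. The exchange argument

**Proposition 1.** *Let $H$ be a cancellative small category and $B$ a monoid as in Section 2. Let $\theta\colon H\to B$ be a homomorphism satisfying (T1) and the following common multiple property.*

> **(CM)** *If $x\mid a$, $y\mid a$ and $\theta(x)\theta(y)\mid T\mid\theta(a)$, then there is $w\in H$ with $x\mid w$, $y\mid w$, $w\mid a$ and $\theta(w)=T$.*

*Then $\theta$ is a transfer homomorphism, and (2) holds.*

The conclusion is left–right symmetric, so we may equally verify (CM) for right divisors.

**Proof.** *Step 1: transfer.* Taking $x=y=s(a)$ in (CM) gives (T2). By (T1) and (T2), $u$ is an atom if and only if $\theta(u)$ is, and every factorization of $\theta(a)$ is the type of a factorization of $a$.

A *swap* replaces adjacent atoms $u*v$ by $v'*u'$, where
$$uv=v'u',\qquad\theta(u')=\theta(u),\qquad\theta(v')=\theta(v).$$
By (T2), any two adjacent atoms can be swapped. A swap preserves the product and the type, and by (1) it moves a factorization by distance at most 2.

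*Step 2: exchange.* We prove the following by induction on $m$.

> *Let $z$ be a factorization of $a$ of length $m$. If $v\mid a$ and $\theta(v)$ occurs in $\tau(z)$, then at most $2(m-1)$ swaps turn $z$ into a factorization $v*y$.*

Note that $v$ is an atom. If $m=1$, then $a$ is $v$ times a unit, and there is nothing to do.

Let $m\ge2$. Write $z=u*z_1$, where $u$ is an atom and $z_1$ is a factorization of $b$. We may assume that $\theta(v)$ occurs in $\tau(z_1)$. Indeed, otherwise $\theta(v)=\theta(u)$, and one swap of the first two atoms achieves this.

Now $\theta(u)\theta(v)\mid\theta(a)$. Applying (CM) with $T=\theta(u)\theta(v)$ gives a divisor
$$w=uv'=vu'$$
of $a=ub$ with $\theta(w)=T$. By cancellation, $\theta(v')=\theta(v)$, $\theta(u')=\theta(u)$ and $v'\mid b$. By induction, at most $2(m-2)$ swaps turn $z_1$ into some $v'*y_1$. One more swap turns $u*v'*y_1$ into $v*u'*y_1$. This proves the claim.

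*Step 3: fibers.* Let $z$ and $z'=v*y'$ have the same product and type, and length $m\ge1$. By Step 2, turn $z$ into $v*y$. Then $y$ and $y'$ have the same product and type, so we may repeat with them. We reach $z'$ after at most
$$2(m-1)+2(m-2)+\dots+0=m(m-1)$$
swaps. Hence $c_d(H,\theta)\le2$.

*Step 4: lifting chains.* Let $\xi\alpha$ and $\xi\beta$ be factorizations of $\theta(a)$, with $\alpha$ and $\beta$ disjoint. By Step 1 we can write $a=bc$, where $b$ has a factorization $x$ of type $\xi$, and $c$ has factorizations $y,y'$ of types $\alpha,\beta$. By (1),
$$d(x*y,\;x*y')\le\delta(\xi\alpha,\xi\beta).$$

Now let $z,z'$ be factorizations of $a$, and take an $N$-chain from $\tau(z)$ to $\tau(z')$. Lift each of its steps as above. By Step 3, swaps join these lifts to one another and to $z$ and $z'$. The result is a $\max\{2,N\}$-chain from $z$ to $z'$ with the same sequence of lengths as the given chain, up to repetitions. This proves (2) for all three $\kappa$. ∎

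Step 2 is modelled on the usual proof of the Jordan–Hölder theorem. Step 4 is the standard lifting argument; compare [GHK, §3.2] and [BS, Proposition 4.6]. The quadratic order in Step 3 is best possible, since reversing the order of $m$ distinct images takes at least $m(m-1)/2$ swaps.

## 4. Proof of Theorem A

By (G1), left multiplication is a lattice isomorphism. So for $a,b\in G_+$ with the same source, $a\le b$ means that $b\mid a$ in $G_+$. Thus $a\wedge b$ is the least common multiple and $a\vee b$ is the greatest common divisor. The norm of an atom is the only prime that it divides.

**Lemma 2.** *The following hold in $G_+$.*

(a) *If $s(x)=s(y)$, then $\eta(x\wedge y)\mid\eta(x)\eta(y)$.*

(b) *Every product of primes that divides $\eta(a)$ is the norm of a divisor of $a$.*

Part (b) is the classical transposition property of [AM]. We include a proof to keep the argument self-contained.

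**Proof.** (a) We use induction on the number of atoms in $y$. The claim is clear if $y$ is an identity. Otherwise let $y=uy'$, with $u$ an atom of norm $P$, and write
$$x\wedge u=xu'=ux'.$$
By modularity, the interval $[x\wedge u,x]$ is isomorphic to $[u,x\vee u]$, which has at most two elements. So $u'$ is an identity or an atom. Since $xP=Px$ is a common multiple of $x$ and $u$, we have $u'\mid P$. Therefore $\eta(u')\mid\eta(u)$, and so $\eta(x')\mid\eta(x)$. Finally $x\wedge y=u(x'\wedge y')$, and induction gives
$$\eta(x\wedge y)\mid\eta(u)\eta(x')\eta(y')\mid\eta(x)\eta(y).$$

(b) It suffices to show that a product $uv$ of atoms with distinct norms $P,Q$ is also a product of atoms with norms $Q,P$. We can then move the required primes to the front of a factorization of $a$.

Suppose that $uv\vee Q$ is an identity. Multiplying by $P$ gives $P=Puv\vee PQ$. Now $uv$ divides $Puv=uvP$. Writing $P=u\bar u$, we see that it also divides $PQ=uQ\bar u$. Hence $P=uvr$ for some $r\in G_+$. Conjugating by $u$ gives $P=vru$, so $v\mid P$. This contradicts $\eta(v)=Q$.

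Thus some atom $v'$ divides both $uv$ and $Q$, and it has norm $Q$. Write $uv=v'u'$. Then $\eta(u')=P$, so $u'$ is an atom. ∎

We deduce two properties of $\nu$ on $G_+$.

**(I)** *If $x\mid a$, $y\mid a$ and $\nu(x)\nu(y)\mid T\mid\nu(a)$ as multisets, then $x$ and $y$ have a common multiple $w\mid a$ with $\nu(w)=T$.*

Put $l=x\wedge y$ and write $a=lb$. By (a), $T=\nu(l)T'$ for some $T'$, and then $T'\mid\nu(b)$. By (b), $b$ has a divisor $c$ with $\nu(c)=T'$. Take $w=lc$.

**(II)** *Every finite multiset in $C_M$ equals $\nu(a)$ for some $a\in G_+$ with any prescribed source.*

At each vertex, a prime $P$ is divisible by an atom, and that atom has norm $P$. Multiply such atoms in succession.

**Proof of Theorem A.** Let $b\in G_+$ have its source in $H_0$. By (N) and right-saturation, $b\in H$ if and only if $\nu(b)$ has sum zero. So (II) shows that $\theta$ is surjective. Also, $\theta(b)=1$ if and only if $b$ is an identity. This gives (T1).

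Now apply (I) with $x,y,a\in H$ and $T$ of sum zero. The same criterion shows first that $w\in H$, and then that $x^{-1}w$, $y^{-1}w$ and $w^{-1}a$ lie in $H$. This is (CM), and Proposition 1 applies. ∎

### Arithmetical maximal orders

Let $S$ be an arithmetical maximal order in a quotient semigroup $\mathcal Q$, and let $G$ be its groupoid of divisorial fractional ideals, constructed in [S13, §5]. In that construction, the elements of $G_+$ with source $S$ are the divisorial left $S$-ideals, ordered by inclusion. They include $Sa$ for $a\in S^\bullet=S\cap\mathcal Q^\times$. The map $q\mapsto\eta(Sq)$ is a homomorphism $\mathcal Q^\times\to\mathbb G$. Let $C$ be its cokernel, and define $C_M$ and $\nu$ as before.

**Corollary A′** (cf. [BS, Corollary 7.11]). *Suppose that a divisorial fractional left $S$-ideal $I$ has the form $Sq$ with $q\in\mathcal Q^\times$ if and only if $[\eta(I)]=0$. Then $\theta(a)=\nu(Sa)$ defines a transfer homomorphism $S^\bullet\to\mathcal B(C_M)$, and (2) holds for every distance on $S^\bullet$.*

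**Proof.** The divisorial left $S$-ideals $I$ for which $\nu(I)$ has sum zero are exactly the $Sa$ with $a\in S^\bullet$. Moreover, $Sa\subseteq Sx$ means that $x$ is a right divisor of $a$ in $S^\bullet$, and $Sa=S$ means that $a$ is a unit. Hence (II) gives (T1), and (I) gives (CM) for right divisors. Apply Proposition 1. ∎

## 5. Proof of Theorem B

We use three classical facts.

- **(R1)** Taking annihilators in $\mathcal O$ gives a bijection from the isomorphism classes of simple $R$-modules to the maximal ideals of $\mathcal O$. For a left $R$-ideal $I$, the module $R/I$ has finite length, and $\operatorname{nr}(I)$ is the product of the annihilators of its composition factors. Also $\operatorname{nr}(Ra)=\operatorname{nr}(a)\mathcal O$. See [R, §§22 and 24].
- **(R2)** A left $R$-ideal $I$ is stably free if and only if $[\operatorname{nr}(I)]=0$ in $C$. See [R, Theorem 35.14].
- **(R3)** The group $C$ is finite, and every class contains infinitely many maximal ideals. See [GHK, §§2.11 and 8.9].

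Let $\nu(I)$ be the multiset of classes of the prime factors of $\operatorname{nr}(I)$, so that $\theta(a)=\nu(Ra)$. By (R2) and the hypothesis, $I=Ra$ for some $a\in R^\bullet$ if and only if $\nu(I)$ has sum zero. We also need the following observation.

**(III)** *If $J\subseteq L$ are left $R$-ideals and $\operatorname{nr}(L)\mid\mathfrak a\mid\operatorname{nr}(J)$, then some left ideal between $J$ and $L$ has norm $\mathfrak a$.*

Indeed, $L/J$ is the direct sum of its primary components over $\mathcal O$. These are $R$-submodules, and each has $R$-submodules of every length up to its own. Now apply (R1).

**Part 1.** Given an ideal $\mathfrak a\ne0$ of $\mathcal O$, apply (III) to $R\lambda\subseteq R$ with $0\ne\lambda\in\mathfrak a$. This shows that $\mathfrak a$ is the norm of a left $R$-ideal. Together with (R3), it follows that $\theta$ is surjective. By (R1), $\theta(a)=1$ if and only if $Ra=R$. So (T1) holds.

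Let $x,y$ be right divisors of $a$, and let $\theta(x)\theta(y)\mid T\mid\theta(a)$ in $\mathcal B(C)$. Put $L=Rx\cap Ry$. The embedding
$$R/L\hookrightarrow R/Rx\oplus R/Ry$$
gives $\nu(L)\mid T$. By (III) there is a left ideal $W$ with $Ra\subseteq W\subseteq L$ and $\nu(W)=T$. Since $T$ has sum zero, $W=Rw$ with $w\in R^\bullet$. This is (CM) for right divisors, and Proposition 1 applies.

**Part 2.** Only the lower bounds remain. As in [BS], we obtain them by comparing norms. Let $\rho(z)$ be the multiset of the ideals $\operatorname{nr}(Ru)$, for $u$ running through the atoms of $z$. Each of the four distances satisfies

$$d(z,z')\ge\delta(\rho(z),\rho(z'))\ge\delta(\tau(z),\tau(z')).\tag{3}$$

For $d^*$, the first inequality follows from the triangle inequality for $\delta$. For the other three, equivalent atoms $u,v$ have $R/Ru\cong R/Rv$, because these modules have finite length. So equivalent atoms have equal norms. The remaining inequalities hold because applying a map to the entries of two multisets cannot increase $\delta$.

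Since $\theta$ is surjective and factorizations lift, any two factorizations of an element of $\mathcal B(C)$ are the types of two factorizations of one element of $R^\bullet$. By (3), $\tau$ sends $N$-chains to $N$-chains, and it preserves lengths. Hence $c_{d,\kappa}(R^\bullet)\ge c_\kappa(\mathcal B(C))$.

To prove $c_{d,\kappa}(R^\bullet)\ge2$, we give two factorizations of equal length that are not joined by a 1-chain. Choose $g\in C$, nonzero if $C\ne0$, and let $n$ be its order. Choose distinct maximal ideals $\mathfrak p,\mathfrak q$ in the class $g$, and $a\in R^\bullet$ with $\operatorname{nr}(Ra)=\mathfrak p^n\mathfrak q^n$. By (III), we can write $a=uv=u'v'$, where the factors have norms
$$(\mathfrak p^n,\ \mathfrak q^n)\qquad\text{and}\qquad(\mathfrak p^{n-1}\mathfrak q,\ \mathfrak p\mathfrak q^{n-1}).$$
All four factors are atoms, since $\theta$ maps each to the atom $g^n$. The two factorizations are distinct, since $v$ and $v'$ have different norms.

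- A 1-chain for $d^*$ is constant. Indeed, if an edit of cost 1 preserves the product, then by cancellation it replaces an atom or a unit by itself.
- Along a 1-chain for any of the four distances, $\rho$ is constant. This follows from (3), because two multisets of nonzero proper ideals with the same product cannot have $\delta=1$. If $C\ne0$, then $n\ge2$, and our two factorizations have different $\rho$.

This proves Part 2.

**Part 3.** If $C=0$, the only atom of $\mathcal B(C)$ is the one-term sequence $0$. So every atom $u$ of $R^\bullet$ has prime norm. By (R1), that prime determines $R/Ru$ up to isomorphism. Thus the prime decomposition of $\operatorname{nr}(Ra)$ determines the multiset of isomorphism classes of the $R/Ru_i$ in every factorization $u_1*\dots*u_m$ of $a$. ∎
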